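\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\renewcommand{\thelemma}{\Roman{section}.\arabic{lemma}}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\VV}{\mathbb V}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\Gb}{\Gamma_t^{\mathrm{bil}}}
\newcommand{\Gn}{\Gamma_t^\natural}
\newcommand{\Ab}{\mathcal A_t^{\mathrm{bil}}}
\newcommand{\As}{\bar{\mathcal A}_t^{\mathrm{bil}}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
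\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Hyperbolicity of moduli of abelian surfaces\\ with bilevel structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A weak bilevel structure on a $(1,t)$-polarised abelian surface consists of
a canonical level structure on the surface and another on its dual.
Mukai~\cite{Muk}, to whom the notion is due, proved that the coarse moduli
threefold $\Ab$ is rational for $t\le5$. Sankaran and Spandaw~\cite{SS}
showed that its Kodaira dimension is positive for $t=6$, and
Sankaran~\cite{San} that it is of general type for odd $t\ge17$.

On a variety of general type, the conjectures of Green--Griffiths and Lang
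confine the entire curves, and the subvarieties not of general type, to a
proper closed subset. We prove this throughout Sankaran's range, and we find
exactly those $t$, odd or even, for which the subset can be taken to be
empty. Let $\As$ be the Satake compactification. Subvarieties are
irreducible and of positive dimension, and an entire curve is a nonconstant
holomorphic map from~$\CC$. The following is Theorem~\ref{main}.
\medskip

\noindent{\bf Theorem.} {\sl
\begin{enumerate}
\item[\rm(i)] If $t\in\{12,15,16\}$ or $t\ge18$, then $\As$ is Kobayashi
hyperbolic and every subvariety of it, including $\As$ itself, is of general
type.
\item[\rm(ii)] For every other $t$, the space $\Ab$ contains a curve of
geometric genus at most~$1$.
\item[\rm(iii)] For $t=14$ and $t=17$, an explicit nonzero cusp form of
weight~$5$ vanishes on every entire curve in $\As$ and on every subvariety
that is not of general type.
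\end{enumerate}}

Thus the Green--Griffiths--Lang conjecture holds for $\As$ when $t=12$ or
$t\ge14$. For $6\le t\le11$ and $t=13$ we do not decide whether the entire
curves are Zariski dense.

The closest earlier results concern full level structures. Following work
of Nadel~\cite{Nad} and Hwang and To~\cite{HT}, Brunebarbe~\cite{Br1} proved
that all subvarieties of $\mathcal A_g(n)$ are of general type for $n>12g$;
see \cite{Cad,Br2} for refinements. These results do not cover $\Ab$, whose
group contains reflections and is not a principal congruence subgroup. The
uniform boundedness of torsion over function fields, proved by Looper and
Yap~\cite{LY} and made explicit by Gao and Gu~\cite{GG}, bears on algebraic
curves in $\Ab$ when $t$ is large. We know of no earlier determination of the
precise range.

As in \cite{Nad}, we multiply an invariant metric by the norm of a modular
form that vanishes to high order at infinity, and here also along the branch
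locus. The usual difficulty is that the form may vanish on the subvariety
being studied. We avoid it by using a Wronskian of theta functions built for
that subvariety, whose weight is controlled by a Seshadri constant. Comparing
jets of theta functions with the Hodge bundle is an idea from Bost's slope
method~\cite{Bost}, and the boundary term that appears is the tropical moment
of~\cite{dJS}. The Wronskian alone settles all $t\ge37$ and most smaller
cases. For the others we add forms constructed by Gritsenko and
Nikulin~\cite{GN}. The main theorem of \cite{San} is not used.

\section{Background}

Let $\Lambda=\Lambda_1\oplus\Lambda_2$, where $\Lambda_i=\ZZ^2$, carry the
alternating form $\langle\ ,\ \rangle=\det\oplus\,t\det$, and put
$V=\Lambda\otimes\QQ$. The dual lattice is
$\Lambda^\vee=\Lambda_1\oplus\frac1t\Lambda_2$. If $\Lambda$ is the period
lattice of $(A,H)$, then the kernel of the polarisation is
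$K(H)=\Lambda^\vee/\Lambda$, and $A[t]/K(H)\cong\Lambda/t\Lambda^\vee$.

An element of the paramodular group $\Gamma_t=\Sp(\Lambda)$ has the form
$\sm{g_{11}}{tg_{12}}{g_{21}}{g_{22}}$ with integral $2\times2$ blocks
$g_{ij}$. Define $\Gn$ by $g_{11}\equiv g_{22}\equiv1$ mod~$t$, and put
$\zeta=\sm100{-1}$ and $\Gb=\Gn\cup\zeta\Gn$. So $\gamma\in\Gb$ if and only
if
\begin{equation}\label{group}
(\gamma-1)\Lambda\subset t\Lambda^\vee
\quad\text{and}\quad(\gamma\mp1)\Lambda^\vee\subset\Lambda,
\end{equation}
the upper sign corresponding to $\Gn$. Mukai's description of the moduli
space is $\Ab=\Gb\backslash\HH_2$. In the matrix form of
\cite[Theorem~I.1]{San} one has $\Gamma_{nt}^{\mathrm{bil}}\subset\Gb$, so
there are finite surjective morphisms
\begin{equation}\label{cover}
\bar{\mathcal A}_{nt}^{\mathrm{bil}}\longrightarrow\As .
\end{equation}

A \emph{frame} is a symplectic identification of $V$ with
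$\QQ^2\times\QQ^2$, carrying the form $p\cdot q'-q\cdot p'$. In a frame, the
point $Z=\sm{\tau_1}{\tau_2}{\tau_2}{\tau_3}\in\HH_2$ corresponds to
$A=\CC^2/\{pZ+q\mid(p,q)\in\Lambda\}$. The frame is \emph{standard} if
$\Lambda=(\ZZ\oplus t\ZZ)\times\ZZ^2$. These are the coordinates of
\cite{GN,GH2}, and modular forms are carried to other frames by the slash
operator. We write $\ee(z)=\exp(2\pi iz)$ and $B[x]=B(x,x)$.

The dual surface $\hat A$ has lattice $(\Lambda^\vee,t\langle\ ,\ \rangle)$
and bilevel group $\Gn\cup-\zeta\Gn$, so whatever we prove about $A$ applies
to $\hat A$. If $t=s^2t'$, there is also an isogenous surface $A'$ of type
$(1,t')$, with
\[
\Lambda'=\Lambda_1\oplus\tfrac1s\Lambda_2=\Lambda+\tfrac ts\Lambda^\vee,
\qquad \Lambda'^\vee=\Lambda+s\Lambda^\vee .
\]
On $\Lambda'$ an element of $\Gamma_t$ has matrix
\begin{equation}\label{primed}
\begin{pmatrix}g_{11}&st'g_{12}\\ sg_{21}&g_{22}\end{pmatrix},
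\end{equation}
and in particular $\Gb$ lies in the bilevel group of $\Lambda'$.

\begin{lemma}\label{neat}
Let $t\ge5$ and $\gamma\in\Gn$. A product of eigenvalues of $\gamma$ which is
a root of unity is equal to~$1$.
\end{lemma}
\begin{proof}
Since $(\gamma-1)^2\Lambda^\vee\subset t\Lambda^\vee$, the eigenvalues are
algebraic integers congruent to $1$ mod~$\sqrt t$. So are their products, and
$\sqrt t>2$.
\end{proof}

Consequently, if $\gamma\in\Gn$ preserves the N\'eron--Severi group of $A$,
it acts trivially on it: it fixes $H$, and so acts with finite order by the
Hodge index theorem.

The self-adjoint endomorphisms of $V$ of trace zero form a space $\VV$. Its
elements are
\[
y=(S,x)=\begin{pmatrix}x&tS\\ S^*&-x\end{pmatrix},
\qquad\text{with}\quad y^2=\mathbf q(y)=x^2+t\det S,
\]
where $x\in\QQ$ and $S^*$ is the adjugate of $S\in M_2(\QQ)$. The form
$\mathbf q$ has signature $(3,2)$, the group $\Sp(V)$ acts by conjugation,
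and $\HH_2$ is the space of negative definite planes in $\VV_\RR$.

In a standard frame a Humbert surface has a primitive integral equation
\[
c_0+c_1\tau_1+r\tau_2+tc_2\tau_3+tc_3(\tau_1\tau_3-\tau_2^2)=0 .
\]
Its orbit $\cH(D,r)$ is determined by the discriminant
$D=r^2-4t(c_1c_2-c_0c_3)$ and by $r$ mod~$2t$: see \cite[\S3]{GH1}. The
surfaces $\tau_2=0$ and $\tau_2=\frac12$ represent $\cH(1,1)$ and $\cH(4,2)$.

\begin{lemma}\label{mirror}
Let $t\ge5$ and let $\gamma\ne1$ have finite order in $\Gb$. Then $\gamma$ is
an involution with $2$-dimensional eigenspaces $V_\pm$, and $\Lambda\cap V_+$
has degree at most~$2$. The fixed locus of $\gamma$ belongs to $\cH(4,2)$ or
$\cH(1,1)$, or, if $t\equiv2$ mod~$4$, possibly to $\cH(1,t+1)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{neat}, $\gamma\in\zeta\Gn$ and $\gamma^2=1$. Hence
$\gamma=(S,x)\in\VV$, with $S$ integral and $x\equiv1$ mod~$t$. The dual of
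$\Lambda\cap V_+$ is $\frac12(1+\gamma)\Lambda^\vee$, which lies in
$\frac12\Lambda$ by~\eqref{group}. This bounds the degree.

The fixed locus is where the integral alternating form
$\frac1t\langle(1-\gamma)\,\cdot\,,\cdot\,\rangle$ has type $(1,1)$. In the
resulting equation $r=2x$, the $c_i$ are the entries of $S$ up to sign, and
$D=4$. If the equation is imprimitive we obtain $\cH(1,x)$ with
$x^2\equiv1$ mod~$4t$. Then $x\equiv t+1$ mod~$2t$ is possible only for
$t\equiv2$ mod~$4$.
\end{proof}

We call these fixed loci \emph{mirrors}. Stabilisers of points have order at
most~$2$, so the mirrors are disjoint and $\Ab$ is smooth. Until the end of
Section~\ref{forms} we assume that $t\ge12$.

\section{Degenerations}\label{degen}

We treat two kinds of map $f\colon M\to\As$ together:
\begin{enumerate}
\item[(a)] $M=\CC$, and $f$ is an entire curve not contained in the boundary;
\item[(b)] $f$ is a projective resolution, an isomorphism over $\Ab$, with a
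divisor over the boundary.
\end{enumerate}
Let $M^\circ$ be the open set on which $f$ lifts locally to $\HH_2$. On its
universal cover there is a period map $Z$, with monodromy in $\Gb$. By the
\emph{very general fibre} we mean the abelian surface at a very general point
of this cover.

An \emph{end} is a holomorphic disc in $M$, with coordinate $u$, which lies
in $M^\circ$ for $u\ne0$ and has monodromy $\gamma\ne1$. If its centre maps
to $\Ab$ it is a \emph{branch end}. Then $\gamma$ is an involution, and $Z$
is a holomorphic function of $u^{1/2}$ whose value at $0$ lies on a mirror.

Otherwise it is a \emph{boundary end}. By the monodromy theorem and
Lemma~\ref{neat}, $\gamma^2=1+2N$ with $N\ne0$ and $N^2=0$. For one choice of
sign, $B(x,y)=\pm\langle Nx,y\rangle$ is a positive semidefinite symmetric
form. Its rank, $1$ or~$2$, is the \emph{rank} of the end. A frame is
\emph{adapted} to $B$ if $B$ depends only on the coordinates $p$. In such a
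frame the nilpotent orbit theorem~\cite{Sch} gives
\begin{equation}\label{orbit}
Z=\frac{\log u}{2\pi i}\,B+Z_0(u^{1/2}),
\end{equation}
where $Z_0$ is holomorphic and $yB+\Im Z_0(0)>0$ for large~$y$.

Call $B$ \emph{admissible} if $B(\Lambda^\vee,\Lambda^\vee)\subset\ZZ$ and
$B(\Lambda,\Lambda)\subset t\ZZ$. If $\gamma\in\Gn$, then $\gamma=1+N$ and
$B$ is admissible by~\eqref{group}; we say that the end is \emph{unipotent}.
The other boundary ends are \emph{mixed}.

\begin{lemma}\label{mixed}
At a mixed end $B=B_++B_-$, where $B_\pm$ are semidefinite of rank at
most~$1$, the forms $4B_\pm$ are admissible, and
\[
4B_-(\Lambda,\Lambda)\subset t^2\ZZ,\qquad
4B_+(\Lambda^\vee,\Lambda^\vee)\subset t\ZZ .
\]
At every end of rank~$1$, mixed or not, $\det(dZ/du)=O(|u|^{-1})$.
\end{lemma}
\begin{proof}
At a mixed end the eigenvalues of $\gamma$ are $\pm1$ and its trace is
divisible by~$t$. So $V=V_+\oplus V_-$, with generalised eigenspaces of
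dimension~$2$. Correspondingly $N=N_++N_-$, where
\begin{equation}\label{Npm}
4N_+=(\gamma+1)(\gamma-1)(\gamma+1),\qquad
4N_-=-(\gamma-1)(\gamma+1)(\gamma-1).
\end{equation}
The claims about $B_\pm$ now follow from~\eqref{group}.

In a frame compatible with $V_\pm$, the diagonal entries of $Z_0$ are even
functions of $u^{1/2}$ and the other entry is odd. At a unipotent end all
entries are even. In both cases the last claim follows from~\eqref{orbit}.
\end{proof}

For admissible $B$, let $X\supset Y$ be the images of
$\Lambda^\vee\supset\Lambda$ in $V/\ker B$.

Suppose $B$ has rank~$2$. Then $[X:Y]=t$, and the integral forms $B|_X$ and
$\frac1tB|_Y$ have the same determinant, which we call~$d$. If a prime $p$
divides $t$ and the $p$-part of $X/Y$ is cyclic, then $B|_X$ is isotropic
mod~$p$, so $-d$ is a square mod~$p$. We call $B$ \emph{cyclic} if $X/Y$ is
cyclic. In that case there is an adapted standard frame: choose a basis
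$x_1,x_2$ of $X$ such that $x_1,tx_2$ is a basis of $Y$, lift the latter to
$\Lambda$, and make the lifts orthogonal by adding an element of
$\Lambda\cap\ker B$ to the second. In this frame $B=(b_{ij})$ is integral,
$t\mid b_{11}$, and $d\equiv-b_{12}^2$ mod~$t$.

If $d=1$ we call $B$, or a unipotent end with this form, \emph{square}. Then
$X\cong\ZZ[i]$ and $Y=\alpha X$ with $|\alpha|^2=t$. So square ends occur
only when $t$ is a sum of two squares.

Suppose $B$ has rank~$1$. Then $X=\ZZ$ and $Y=r\ZZ$ with $r\mid t$. Both
$b=B[1]$ and $b'=br^2/t$ are positive integers, and $bb't$ is a square.

The \emph{width} of any rank~$1$ form $B$ on $\Lambda'$ is the positive
generator of $B(\Lambda',\Lambda'^\vee)$.

\begin{lemma}\label{width}
If $t=s^2t'$ with $t'$ squarefree, the width on $\Lambda'$ of an admissible
form of rank~$1$ is divisible by~$t$.
\end{lemma}
\begin{proof}
The width is $b\gcd(r,t/s)\gcd(r,s)$. At a prime with $v_p(r)\le v_p(s)$ it
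has the valuation of $br^2=b't$. At any other prime $v_p(r)\ge v_p(t/s)$, and
it has the valuation of~$bt$.
\end{proof}

For semidefinite $B$ put
\[
c(B,\Lambda)=\frac12\int_{V_\RR/\Lambda}\min_{\lambda\in\Lambda}B[x+\lambda]\,dx,
\qquad
\bar c=\tfrac12\big(c(B,\Lambda)+c(tB,\Lambda^\vee)\big),
\]
where $dx$ has total mass~$1$.

\begin{lemma}\label{moment}
At a boundary end, $\bar c$ satisfies the following.
\begin{enumerate}
\item[\rm(i)] Unipotent of rank $2$: $\bar c\ge t/12$. If $d\ge2$ then
$\bar c\ge t/8$, and if $d\ge4$ then $\bar c\ge t/6$.
\item[\rm(ii)] Unipotent of rank $1$: $\bar c=t(b+b')/48$. This is at least
$t/24$, and at least $t/16$ unless $t$ is a square.
\item[\rm(iii)] Mixed: $\bar c\ge t^2/96\ge t/8$ in rank~$2$, and
$\bar c\ge t^2/192\ge t/16$ in rank~$1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $c$ is superadditive in $B$, and $c(l^2,\Lambda)=1/24$ for a
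linear form $l$ with $l(\Lambda)=\ZZ$. This gives (ii), and with
Lemma~\ref{mixed} it gives~(iii).

By Selling reduction, a positive definite integral binary form is
$\sum_{i=1}^3p_il_i^2$ with primitive linear forms $l_i$ and integers
$p_i\ge0$. Its determinant is $p_1p_2+p_1p_3+p_2p_3$. So $\sum p_i$ is at
least $2$, $3$ or $4$ when the determinant is at least $1$, $2$ or $4$
respectively. Apply this to $\frac1tB|_Y$ and $B|_X$.
\end{proof}

\section{Negative curvature}

On a holomorphic disc in $M^\circ$ with coordinate $u$, write
$\ddb=\partial^2/\partial u\partial\bar u$ and $\dot Z=dZ/du$. Let
$\lambda_1\ge\lambda_2\ge0$ be the eigenvalues of
$\frac14(\Im Z)^{-1}\dot Z(\Im Z)^{-1}\overline{\dot Z}$. They do not depend
on the frame. They are the curvature eigenvalues of the Hodge bundle
$\EE=T_0^*A$, whose metric has matrix $\Im Z$. In particular
$\ddb\log\det\Im Z=-\lambda_1-\lambda_2$.

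Wherever the logarithms are finite we have, as distributions,
\begin{equation}\label{curv}
\ddb\log(\lambda_1\lambda_2)=2(\lambda_1+\lambda_2),\qquad
\ddb\log\lambda_1\ge2\lambda_1 .
\end{equation}
The first holds because
$16\lambda_1\lambda_2=|\det\dot Z|^2(\det\Im Z)^{-2}$. For the second,
$\lambda_1$ is the pointwise maximum of the functions
$\lambda=|\dot\tau_1|^2/4(\Im\tau_1)^2$ attached to the translates of $Z$ by
$\Sp(4,\RR)$, and each of these satisfies $\ddb\log\lambda=2\lambda$.

A \emph{test function of weight} $(k_1,k_2)$, where $k_1\ge k_2\ge0$ and
$k_1>0$, is a continuous function $\phi\colon M^\circ\to[0,\infty)$, not
identically zero, with two properties. First,
\[
\ddb\log\phi\ge-k_1\lambda_1-k_2\lambda_2
\]
on every disc on which $\phi\not\equiv0$. Second, on every Siegel set in
every frame, $\phi$ is bounded by a polynomial in $\tr\Im Z$. If it decreases
exponentially in $\tr\Im Z$ there, we call it \emph{cuspidal}; it is then
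bounded, by reduction theory. Since $\lambda_1\ge\lambda_2$, a weight may be
replaced by any other for which $k_1$ and $k_1+k_2$ are at least as large.

We say that $\phi$ has \emph{order} at least $\nu$ at a branch end if
$\phi=O(|u|^\nu)$, and at a boundary end if $\phi=O(|u|^{2\nu-\delta})$ for
all $\delta>0$. Orders are never negative. The \emph{margin} of $\phi$ is
\[
\begin{cases}
\nu-\frac12(k_1+k_2)&\text{at branch ends and ends of rank }2,\\
\nu-\frac12k_1&\text{at ends of rank }1.
\end{cases}
\]
A product of positive powers of test functions is a test function, and it is
cuspidal if one factor is. Weights, and lower bounds for orders and margins,
combine linearly.

\begin{proposition}\label{criterion}
Suppose that there is a cuspidal test function whose margins at all ends are
bounded below by a positive constant. Then case {\rm(a)} is impossible, and
in case {\rm(b)} $M$ is of general type.
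\end{proposition}
\begin{proof}
(a) If $\lambda_2\equiv0$ we replace $k_2$ by $0$. For $0<\kappa<1$ put
\[
\Psi=\phi^\kappa\lambda_1^{(k_1-k_2)/2}(\lambda_1\lambda_2)^{k_2/2},
\qquad \rho=\Psi^{2/(k_1+k_2)},
\]
omitting the last factor of $\Psi$ if $k_2=0$. By \eqref{curv},
$\ddb\log\Psi\ge(1-\kappa)(k_1\lambda_1+k_2\lambda_2)$. As $\phi$ is bounded,
$\rho\le C\lambda_1$. Hence $\ddb\log\rho\ge C'\rho$ where $\rho>0$, for some
$C'>0$.

At a branch end $\lambda_1=O(|u|^{-1})$. At a boundary end
$\lambda_1=O(|u|^{-2})$ by the Schwarz lemma, and in rank~$1$ also
$\lambda_1\lambda_2=O(|u|^{-2})$ by Lemma~\ref{mixed}. So for $\kappa$ close
to $1$ the function $\rho$ tends to $0$ at every point of the discrete set
$\CC\setminus M^\circ$. The Ahlfors--Schwarz lemma~\cite{Kob}, applied to
arbitrarily large discs, gives $\rho\equiv0$. This is a contradiction.

(b) Multiply the invariant volume form
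$(\det\Im Z)^{-3}|d\tau_1\,d\tau_2\,d\tau_3|^2$ by $\phi^{2/k_1}$, and let
$e^g$ be the coefficient of the product in local coordinates on $M$. On every
disc in $M^\circ$ on which $\phi\not\equiv0$ we have
$\ddb g\ge\lambda_1+\lambda_2$.

Near a smooth point of $M\setminus M^\circ$, with local equation $u=0$, the
invariant volume form has coefficient $O(|u|^{-2})$ at the boundary, by the
Schwarz lemma, and $O(|u|^{-1})$ at the branch divisor. All orders exceed
$k_1/2$, so $g$ is bounded above on each small transversal disc. By the
maximum principle the bound is locally uniform. Thus $g$ extends
plurisubharmonically across these points, and then across the remaining set
of codimension~$2$.

This defines a singular metric on $K_M$ whose curvature current is positive
and dominates a K\"ahler form on an open set. By \cite[Theorem~1.2]{Bou} the
volume of $K_M$ is at least the integral of the cube of the absolutely
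continuous part of this current. So $K_M$ is big.
\end{proof}

\section{Modular curves}

Here we exclude entire curves in the boundary, and those along which $A$
contains an elliptic curve of small degree. The symbols $\Gamma_0(n)$,
$\Gamma_1(n)$, $X_0(n)$, $X_1(n)$ and $X(n)$ have their classical meaning.
The matrices in $\SL(2,\ZZ)$ whose off-diagonal entries are divisible by
$n_1$ and $n_2$ form a conjugate of $\Gamma_0(n_1n_2)$. For $n\ge36$, the
curve $X_0(n)$ has genus at least~$2$ unless $n=36$ or~$49$.

\begin{proposition}\label{boundary}
Every boundary curve of $\As$ has geometric genus at least~$2$.
\end{proposition}
\begin{proof}
The lattice $L=\{y\in\VV\mid y\Lambda^\vee\subset\Lambda\}$ consists of the
integral $(S,x)$ with $t\mid x$. The map
$\Lambda^\vee/\Lambda\to\Lambda/t\Lambda^\vee$ induced by $y$ is $S$ mod~$t$,
so $\Gb$ preserves $S$ mod~$t$ up to a common sign.

A boundary curve corresponds to a line $\ell\subset V$. Its normalisation is
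the modular curve given by the action of the stabiliser of $\ell$ on
$\ell^\perp/\ell$. We may equally use the isotropic lattice
$J=\{y\in L\mid y\ell=0\}$, since $J_\QQ\cong\ell\otimes\ell^\perp/\ell$.

The map $J/tJ\to M_2(\ZZ/t)$ given by $S$ has cyclic kernel, say of
order~$k$, because this is so for $L/tL$. Hence $J$ has a basis $y,y'$ such
that the kernel in $J$ is spanned by $\frac tky$ and $ty'$. Here
$y=(kS_1,tx_1)$ with $\gcd(k,x_1)=1$, and $\mathbf q(y)=0$ gives $k^2\mid t$.
So $t/k\ge4$. The stabiliser acts by $\pm1$ modulo the kernel, and the curve
therefore dominates $X_0(t^2/k)$. This has genus at least~$2$.
\end{proof}

\begin{lemma}\label{split}
Let $E\subset A$ be an elliptic curve of degree $e$ with $e^2<2t$, and let
$E'$ be its complement. The stabiliser of $H_1(E)$ in $\Gb$ acts on each of
$H_1(E)$ and $H_1(E')$ through a subgroup of a congruence group of genus at
least~$2$.
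\end{lemma}
\begin{proof}
Choose a basis $v_1,v_2$ of $H_1(E,\ZZ)$ such that $v_1/a,v_2/b$ is a basis of
$\Lambda^\vee\cap H_1(E,\QQ)$, with $a\mid b\mid t$. Thus
$E\cap K(H)\cong\ZZ/a\times\ZZ/b$. Put $m=t/b$ and $c=\gcd(a,m)$.

By \eqref{group}, one off-diagonal entry of an element of the stabiliser is
divisible by $a$ and $t/b$, and the other by $b$ and $t/a$. So the image lies
in a conjugate of $\Gamma_0(n)$, where
\[
n=t\cdot\frac ac\cdot\frac mc .
\]
The group $E'\cap K(H)$ is the annihilator of $E\cap K(H)$ in $K(H)$. Its
invariants are $(t/b,t/a)$, which give the same~$n$.

Elements of orders $a$ and $b$ in $K(H)\cong(\ZZ/t)^2$ pair into
$\frac t{ab}\ZZ+\ZZ$. Since $\langle v_1/a,v_2/b\rangle=\pm e/ab$, we get
$bc\mid e$. Therefore $bc^2<2m$. If $c=1$ this gives $2m^2>t$, and if $c>1$
it gives $m/c>c^2/2$. In both cases $m/c\ge3$. So $X_0(n)$ has genus at
least~$2$, unless $t=12$ and $(a,b)$ is $(1,4)$ or $(2,2)$.

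In the first case the diagonal entries are $\pm1$ mod~$12$, for both $E$
and~$E'$. This defines a double cover of the genus~$1$ curve $X_0(36)$. It is
ramified, because $\sm{-5}1{-36}7$ is parabolic, so its genus is at
least~$2$.

The second case does not occur. We would have $e=4$. Extend $v_1,v_2$ to a
basis of $\Lambda$ and put $x_{ij}=\langle v_i,v_j\rangle$. All $x_{1j}$ and
$x_{2j}$ are even, so $x_{34}$ is odd. The Pfaffian is $\pm12$, so $8$
divides $x_{13}x_{24}-x_{14}x_{23}$. Then some primitive combination of
$v_1,v_2$ lies in $4\Lambda^\vee$, contrary to $b=2$.
\end{proof}

\begin{proposition}\label{noelliptic}
In cases {\rm(a)} and {\rm(b)}, neither the very general fibre nor its dual
contains an elliptic curve of degree $e<\frac12\sqrt{7t}$.
\end{proposition}
\begin{proof}
In case (b) the very general fibre is simple. In case (a), let $E\subset A$
be such a curve. By Picard's theorem, every holomorphic map from $M^\circ$ to
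a compact curve of genus at least~$2$ is constant. If the monodromy preserves
$E$, then $E$ and $E'$ have constant moduli by Lemma~\ref{split}. So $f$ is
constant, which it is not.

Otherwise some monodromy element moves $E$ to $E_1\ne E$. The Hodge index
theorem gives $E\cdot E_1\le e^2/t<2$, so $A=E\times E_1$. As $\Gb$ acts on
$K(H)$ by signs, $E\cap K(H)=E_1\cap K(H)$. This group is therefore zero, and
$E[t]\cong A[t]/K(H)$.

The primitive class $H$ is not $e(E+E_1)$, so the Picard number is at
least~$3$. Hence $Z$ lies in a disc $\DD\subset\HH_2$ along which $E$ and
$E_1$ are isogenous, and $f|_{M^\circ}$ factors through the algebraic curve
$C=\Gamma_\DD\backslash\DD$, where $\Gamma_\DD$ is the stabiliser of $\DD$.
By Lemma~\ref{neat}, $\Gamma_\DD\cap\Gn$ preserves $E$. So a cover of $C$ of
degree at most~$2$ dominates $X(t)$.

By~\cite{Abr}, the gonality of $X(t)$ is at least $\frac7{800}$ times its
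degree over $X(1)$. That degree is at least $576$, so the gonality
exceeds~$4$. Thus $C$ has genus at least~$2$, and again $f$ is constant.
\end{proof}

\section{Theta functions}

The Seshadri constant of $(A,H)$ is
$\eps(A)=\inf H\cdot C/\operatorname{mult}_0C$, taken over irreducible curves
through~$0$. It is at most $\sqrt{2t}$.

\begin{proposition}\label{wronskian}
Suppose that $\eps(A)\ge\eps$ and $\eps(\hat A)\ge\eps$ for the very general
fibre, where $\eps>0$. For every $\delta>0$ there is a cuspidal test function
$W$ of weight
\[
\Big(\frac{2t}{3\eps}+\delta,\ \frac\eps3\Big),
\]
with order at least $\frac t4-\frac{2t}{3\eps}-\delta$ at every branch end and
at least $(1-\delta)\bar c$ at every boundary end.
\end{proposition}
\begin{proof}
\emph{Construction.} For even $n$ let $\cL$ be the line bundle on $A$ with
class $nH$ and trivial semicharacter, with its canonical hermitian metric.
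Put $h=h^0(\cL)=n^2t$. In any frame let $\pr(p,q)=p$ and
$\Lambda_0=\Lambda\cap\ker\pr$. A basis of $H^0(\cL)$ is given by
\[
\theta_x(Z,z)=\sum_{(p,q)\in\Lambda/\Lambda_0}
\ee\big(nx\cdot q+\tfrac n2p\cdot q\big)\,
\ee\big(\tfrac n2Z[x+p]+n(x+p)\cdot z\big),
\]
where $x$ runs through representatives of
$\frac1n\pr\Lambda^\vee/\pr\Lambda$. This basis is orthogonal for Haar
measure of mass~$1$, and $\|\theta_x\|^2$ is a constant multiple of
$(\det\Im Z)^{-1/2}$.

Filter $H^0(\cL)$ by order of vanishing at $0$. The $j$th graded piece embeds
in $\Sym^j\EE$; let $r_j$ be its dimension for the very general fibre.
Wherever the dimensions are the $r_j$, we get a nonzero map
\[
\det H^0(\cL)\longrightarrow
\bigotimes_j{\textstyle\bigwedge}^{r_j}\Sym^j\EE .
\]
Let $\phi_n$ be its squared norm, and put $\phi_n=0$ at the other points.
This is intrinsic, so $\phi_n$ is a function on $M^\circ$.

In a frame, consider the matrix with entries
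$\partial_{z_1}^\alpha\partial_{z_2}^\beta\theta_x(Z,0)$, whose rows are
indexed by $(\alpha,\beta)$. Its $h\times h$ minors having $r_j$ rows with
$\alpha+\beta=j$, for every $j$, are the coordinates of a holomorphic section
$\mathbf w$ of the target bundle. Using a basis adapted to the filtration, we
see that
\[
\phi_n=\text{const}\cdot(\det\Im Z)^{h/2}\|\mathbf w\|^2 .
\]
This also holds where the dimensions jump, since there some jet map drops
rank and all these minors vanish. Taking the largest curvature eigenvalue of
the target, we obtain the curvature inequality with weight
\[
K_1=\frac h2+\sum_j\Big(jr_j-\binom{r_j}2\Big),\qquad
K_2=\frac h2+\sum_j\binom{r_j}2 .
\]

On a Siegel set all entries of the matrix are bounded. For some $x$, no
vector of $x+\pr\Lambda$ has second coordinate zero, and the entries of that
column decrease exponentially in $\tr\Im Z$. So $\phi_n$ is a cuspidal test
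function.

\emph{The weight.} Blow up the origin of the very general fibre, and take the
Okounkov body of $H$ for a flag on the exceptional curve. Let $w(x)$ be the
length of its slice over $x$. By \cite[Theorems~A and~6.4]{LM}, $w$ is concave
on its support, $\int w=t$, and $w(x)=x$ for $0\le x\le\eps$. By the
definition of the body, $r_j\le nw(j/n)+1$. Since $\sum r_j=n^2t$, it follows
that $\sum|r_j-nw(j/n)|=O(n)$. Hence
\[
\frac{K_1+K_2}{nh}\to\frac1t\int xw\,dx,\qquad
\frac{K_1}{nh}\to\frac1t\int\big(xw-\tfrac12w^2\big)\,dx .
\]

Let $w_0$ be the slice function of the triangle with vertices $(0,0)$,
$(\eps,\eps)$ and $(2t/\eps,0)$, which has area~$t$. By concavity, $w-w_0$ is
first nonnegative and then nonpositive, and its integral is zero. So
$\int g\,(w-w_0)\le0$ for every nondecreasing $g$. Apply this to $g=x$ and to
$g=x-w_0$, noting that
\[
(xw-\tfrac12w^2)-(xw_0-\tfrac12w_0^2)\le(x-w_0)(w-w_0).
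\]
The two limits are thus at most their values for the triangle, which are
$\frac{2t}{3\eps}+\frac\eps3$ and $\frac{2t}{3\eps}$.

\emph{Branch ends.} Choose a frame compatible with $V_\pm$, so that the
mirror is $\tau_2=0$. By Lemma~\ref{mirror} we may assume that, on the
mirror, $z_2=0$ is an elliptic curve of degree at most~$2$. There the
functions $\partial_{z_2}^\beta\theta_x(Z,z_1,0)$ are sections of a bundle of
degree at most $2n$ on that curve. So a minor which is nonzero on the mirror
has at most $2n$ rows with any given $\beta$. The sum of the $\beta$ over its
rows is then at least $h^2/4n-h/2$.

For the minors in $\mathbf w$ this sum is at most $K_1-h/2$. By the heat
equation
$2\pi in\,\partial_{\tau_2}\theta_x=\partial_{z_1}\partial_{z_2}\theta_x$,
differentiating a minor in $\tau_2$ gives a combination of minors for which
the sum is larger by~$1$. Hence $\mathbf w$ vanishes along the mirror to order
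at least
\[
\frac{h^2}{4n}-K_1=nh\Big(\frac t4-\frac{K_1}{nh}\Big).
\]
Since $\tau_2=O(|u|^{1/2})$, this bounds the order of $\phi_n$.

\emph{Boundary ends.} Use an adapted frame and put
$m(x)=\min_{p\in\pr\Lambda}B[x+p]$. By~\eqref{orbit}, the column indexed by
$x$ is $O(|u|^{nm(x)/2})$. So the order of $\phi_n$ is at least
$\frac12nh\bar m$, where $\bar m$ is the average of the $h$ numbers $m(x)$.

Let $y$ be uniformly distributed in a fundamental domain for $\pr\Lambda$ on
which $m(y)=B[y]$, and let $x$ be a random index. Then $x+y/n$ is uniformly
distributed modulo $\pr\Lambda$. Moreover
$m(x+y/n)^{1/2}\le m(x)^{1/2}+\frac1nm(y)^{1/2}$. Minkowski's inequality gives
$\frac12\bar m\ge(1-\frac1n)^2c(B,\Lambda)$, uniformly in~$B$.

Finally let $\hat\phi_n$ be the same function for $\hat A$, and take
$W=(\phi_n\hat\phi_n)^{1/2nh}$ with $n$ large.
\end{proof}

Only finitely many strict inequalities will be needed for each $t$, so we take
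$\delta$ small and omit it. The margins of $W$ are then at least
\begin{equation}\label{margins}
\frac t4-\frac t\eps-\frac\eps6,\qquad
\bar c-\frac t{3\eps}-\frac\eps6,\qquad
\bar c-\frac t{3\eps}
\end{equation}
at branch ends, ends of rank~$2$ and ends of rank~$1$ respectively.

The first part of the next lemma is the bound of Bauer and
Szemberg~\cite[Appendix]{Bau}.

\begin{lemma}\label{seshadri}
In Proposition~\ref{wronskian} we may take $\eps=\frac12\sqrt{7t}$. If $t=15$
we may take $\eps=21/4$. If $t=18$ and there is a square end, we may take
$\eps=6$.
\end{lemma}
\begin{proof}
Let $C$ be an irreducible curve of multiplicity $m$ at $0$. For the first two
claims, elliptic curves are dealt with by Proposition~\ref{noelliptic}. Any
other curve has geometric genus at least~$2$, so
\[
C^2\ge m^2-m+2\ge\tfrac78m^2 .
\]
The first claim follows from $(H\cdot C)^2\ge2tC^2$.

Let $t=15$ and suppose that $H\cdot C<21m/4$. For $m=1,2,3,4$ the inequalities
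above give $H\cdot C\ge8,11,16,21$. So $m\ge5$. We have
$C^2<\frac{147}{160}m^2<m^2$, so $C=(-1)^*C$. Let $m_x$ be the multiplicity
of $C$ at $x\in A[2]$. The image of $C$ on the Kummer K3 surface has square
at least $-2$, which says that $C^2\ge\sum m_x^2-4$. As $C^2$ is even,
$m\le6$.

The function $x\mapsto m_x-m_0$ mod~$2$ is a quadratic form on $A[2]$, whose
bilinear form is the class of $C$ mod~$2$: see \cite[\S2]{Mum}. In particular
the number of odd $m_x$ is $0$ or at least~$4$. If $m=5$, then
$\sum m_x^2\le26$, and that number is $1$ or~$2$. If $m=6$, then $C^2=32$ and
all $m_x$ are even. So $H\cdot C$ is even and at least $\sqrt{960}$, hence at
least~$32$. Both cases are impossible.

Let $t=18$. At a square end $X=\ZZ^2$ with its usual form, and $Y$ is spanned
by $(3,3)$ and $(3,-3)$. Write the class of $C$ as
$\langle\psi\,\cdot\,,\cdot\,\rangle$, with $\psi\Lambda\subset\Lambda^\vee$.
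It is fixed by the monodromy of the end, by Lemma~\ref{neat}. So $\psi$
induces a symmetric matrix $\bar\psi$ with $\bar\psi Y\subset X$, and this
forces $3\tr\bar\psi\in\ZZ$. Thus $H\cdot C=t\tr\bar\psi=6j$ for a positive
integer~$j$. Now $j^2\ge C^2\ge m^2-m$ gives $j\ge m$. The end is also square
for $\hat A$.
\end{proof}

\section{Modular forms}\label{forms}

Let $F$ be a modular form of weight $k$ for $\Gb$, with a unitary multiplier.
If $F\circ Z\not\equiv0$, then $|F|^2(\det\Im Z)^k$ is a test function of
weight $(k,k)$. If $F\circ Z\equiv0$ but $dF\circ Z\not\equiv0$, then $dF$ is
a section of $(\det\EE)^k\otimes\Sym^2\EE$ along $f$, and its squared norm is
a test function of weight $(k+2,k)$. In either case we call the function
$\phi_F$, and we may give it weight $(k+2,k)$. It is cuspidal if $F$ is a cusp
form.

In the first case the order of $\phi_F$ at a branch end is at least the
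multiplicity of $F$ along the mirror. In the second case it is at least $1$
if $F$ vanishes on the mirror. Indeed, if $F=gF_1$ with $g$ a local equation
of the mirror, then $F_1\circ Z\equiv0$, and so $dF=g\,dF_1$ along~$f$.

In a frame adapted to $B$, write $F=\sum a(T)\ee(\tr TZ)$ and put
$\ord_BF=\min\{\tr TB\mid a(T)\ne0\}$. This is homogeneous and superadditive
in $B$. In both cases it is a lower bound for the order of $\phi_F$ at an end
with form~$B$.

Put $q=\ee(\tau)$ and
$\vartheta_a=\sum_r\left(\frac{-4}r\right)q^{r^2/8}\ee(arz/2)$. We use the
following case of \cite[Theorem~1.12]{GN}; see also \cite[\S1]{GH2}.

\begin{theorem}[Gritsenko--Nikulin]\label{lift}
Let $\psi=\eta^l\prod\vartheta_{a_i}=\sum c(n,r)q^{n/Q}\ee(rz)$, with $l>0$,
have integral weight $k$, index $R=\frac12\sum a_i^2$ and leading power
$q^{1/Q}$, where $Q\in\{1,2,6\}$ and $QR\in\ZZ$. Then, with signs depending
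only on~$j$,
\[
\Lift(\psi)=\sum_{\substack{j,n,m>0\\ jm\equiv1\ (Q)}}\ \sum_r
\pm j^{k-1}c(nm,r)\,\ee\big(j(n\tau_1/Q+r\tau_2+mR\tau_3)\big)
\]
is a nonzero cusp form of weight $k$ for $\Gamma_{QR}$, with a character of
order~$Q$.
\end{theorem}

The Fourier--Jacobi coefficients of the lift are combinations of functions
$\psi(\tau',jz)$. So the lift vanishes on $\cH(1,1)$ and $\cH(4,2)$ to order
at least the number of even~$a_i$. Every $T$ that occurs has
$4\det T\ge lR/6$. Regard $F=\Lift(\psi)$ as a form for a lattice $\Lambda'$
of type $(1,QR)$. Then
\begin{equation}\label{ord}
\ord_BF\ge
\begin{cases}
w/Q&\text{if $B$ has rank $1$ and width $w$,}\\
\sqrt{(lR/6)\det B}&\text{in an adapted standard frame.}
\end{cases}
\end{equation}
The first bound holds because $F$ is a cusp form invariant under translation
by $QB/w$. The second holds because $\tr TB\ge2\sqrt{\det T\det B}$.

We need $\Delta_5=\Lift(\eta^9\vartheta_1)$ for $\Gamma_1$ and
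$\Delta_1=\Lift(\eta\vartheta_1)$ for $\Gamma_3$, which have weights $5$
and~$1$. Each has divisor exactly $\cH(1,1)$, the locus of polarised
products~\cite{GN}. The divisor of $\Delta_5$ is smooth in $\HH_2$, so
$\phi_{\Delta_5}$ is always defined, with weight $(7,5)$. By Selling
reduction and \eqref{ord}, if $B$ has rank~$2$ then
\begin{equation}\label{delta5}
B(\Lambda',\Lambda')\subset w\ZZ\quad\Longrightarrow\quad
\ord_B\Delta_5\ge w .
\end{equation}

The next family of forms takes care of square ends. It comes from Freitag's
Hermitian form of weight~$4$ over $\QQ(i)$ \cite{Fre}, which suggests the
proof.

\begin{lemma}\label{G}
Let $t'\in\{2,5,25,26,29\}$, and write $t'=a^2+b^2$ with $a,b$ positive and
coprime. Let $G=\Lift(\eta^6\vartheta_a\vartheta_b)$, of weight~$4$ for
$\Gamma_{t'}$. If $B$ is cyclic and square for a lattice of type $(1,t')$,
then $\ord_BG=\lceil t'/4\rceil$. If some end has a multiple of $B$ as its
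form, then $\phi_G$ is defined, and for even $t'$ we have
$G\circ Z\not\equiv0$.
\end{lemma}
\begin{proof}
Put $\alpha=a+bi$ and use an adapted standard frame. Apart from the odd
multiplier $j$, the terms of $G$ are indexed by the positive definite
Hermitian matrices
\[
\mathbf T=\begin{pmatrix}n_1&\rho/2\\ \bar\rho/2&n_2\end{pmatrix},
\qquad \rho=r_1+ir_2,\qquad n_1,n_2,r_1,r_2\text{ odd}.
\]
The coefficient is, up to sign, that of $q^{\det\mathbf T/2}$ in $\eta^6$,
and the exponent is
$\frac12\big(n_1\tau_1+(ar_1+br_2)\tau_2+t'n_2\tau_3\big)$. The parity
conditions say that $\mathbf T$ takes odd values on all vectors that are
nonzero mod~$1+i$. So they are invariant under $\GL(2,\ZZ[i])$. The exponent
evaluated at $B$ is $\frac12\tr\mathbf{TB}$, where $\mathbf B$ is the Gram
matrix of the Hermitian extension of $B$ on
\[
\ZZ[i]\oplus\alpha\ZZ[i]=Y\otimes\ZZ[i]+\alpha(X\otimes\ZZ[i]).
\]

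The representation $t'=a^2+b^2$ is unique up to order. So $X$ has an
orthonormal basis $v_1,v_2$ with $av_2-bv_1\in Y$. Subtracting $\alpha v_2$,
and using that $b$ is a unit mod~$\alpha$, we find that the Hermitian lattice
contains $v_1+iv_2$. This vector is primitive and has norm~$2$. After a change
of basis, then, $\mathbf B=\sm2\kappa{\bar\kappa}\nu$ with
$\kappa\in\{0,1,1+i\}$ and $2\nu-|\kappa|^2=t'$. For odd $t'$ we have
$\kappa=1$. For even $t'$ all values of $\mathbf B$ are even, so
$\kappa=1+i$.

If $n_2\ge3$, then $\tr\mathbf{TB}>n_2t'/2\ge3t'/2$. If $n_2=1$, then
$4n_1\ge|\rho|^2+2$, and so
\[
\tr\mathbf{TB}\ge1+\tfrac12t'+\tfrac12|\rho+\kappa|^2 .
\]
The minimum is therefore $2\lceil t'/4\rceil$. It occurs for $n_1=n_2=1$,
with $\rho=-1-i$ if $t'$ is even and $\rho=-1\pm i$ if $t'$ is odd. The
coefficients are $\pm1$.

In the odd case the two minimal matrices give different exponents. For their
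difference has determinant $-1$, whereas two matrices with the same exponent
differ by one with $n_1=n_2=0$ and $\rho\in2i\alpha\ZZ$ in the original
basis, whose determinant is divisible by~$t'$.

The leading part of $G$ is thus one exponential, or a sum of two distinct
ones. The former has no zeros, and the latter has no zero in common with its
differential. Substituting \eqref{orbit} gives the last assertions.
\end{proof}

The two forms in part (iii) of the main theorem are
\[
F_{14}=\Lift(\eta^3\vartheta_2^7),\qquad
F_{17}=\Lift(\eta^3\vartheta_1^2\vartheta_2^4\vartheta_4).
\]
They have weight $5$ and trivial character, for $\Gamma_{14}$ and
$\Gamma_{17}$.

\begin{lemma}\label{F}
Let $t=14$ or $17$, and suppose that $F_t\circ Z\not\equiv0$. With weight
$(5,5)$, the function $\phi_{F_t}$ has margin at least $1$ at every boundary
end. At branch ends its margin is at least $2$ if $t=14$, and at least $0$ if
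$t=17$.
\end{lemma}
\begin{proof}
The forms vanish on $\cH(1,1)$ and $\cH(4,2)$ to order at least $7$ and $5$
respectively. For $t=14$, Lemma~\ref{mirror} also allows $\cH(1,15)$. In
$\eta^3\vartheta_2^7$ only odd $r$ occur, and replacing $r$ by $r+14$ at fixed
discriminant changes the sign of the coefficient. So this Jacobi form is an
eigenform of the Atkin--Lehner involution at~$2$. By \cite[Theorem~2.1]{GH1}
its lift is an eigenform of the corresponding involution of
$\Gamma_{14}\backslash\HH_2$, which exchanges $\cH(1,1)$ and $\cH(1,15)$.

By Lemmas~\ref{mixed} and~\ref{width} and by \eqref{ord}, the order is at
least $t/4\ge\frac72$ at ends of rank~$1$, and at least $t/2\ge7$ at mixed
ends of rank~$2$.

It remains to show that $\tr TB\ge6$ when $B$ is admissible of rank~$2$. Such
a $B$ is cyclic, and it is enough to consider terms with $j=1$. Put
$D=4tnm-r^2$. Then $\tr TB$ is a positive integer, with
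$\tr TB\equiv rb_{12}$ mod~$t$ and $(\tr TB)^2\ge Dd$.

Let $t=14$. If $7\mid r$, then $\tr TB\ge7$. Otherwise
$D\equiv-1$, $-9$ or $-25$ mod~$56$, so $D\ge31$ and $\tr TB\ge6$.

Let $t=17$. Here $D\ge17/2$ and $-D$ is a square mod~$68$, so $D\ge15$. Also
$(\tr TB)^2\equiv Dd$ mod~$17$. Thus $\tr TB\le5$ would force $d=1$ and
$D=16$. The coefficients with $D=16$ are $\pm c(4,16)$. A contribution to
$c(4,16)$ requires eight odd integers with $\sum_{i=0}^7n_i^2=32$ and
\[
n_1+n_2+2(n_3+n_4+n_5+n_6)+4n_7=32 .
\]
The first condition says that all $|n_i|$ are $1$, except for one $5$ or for
three $3$s. The left side is then at most $30$. So $c(4,16)=0$.
\end{proof}

For $t=12$ we need a Borcherds product. We regard $\Delta_1$ as a form for
$\Lambda'$, with $s=2$.

\begin{lemma}\label{P}
Let $t=12$. There is a holomorphic form $P$ of weight~$3$ for $\Gamma_{12}$,
with a character, which vanishes to order at least $4$ on every mirror and
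vanishes only where $\Delta_1$ does. If $B$ is cyclic with $d=3$, then
$\ord_BP\ge3$ and $\bar c\ge2$.
\end{lemma}
\begin{proof}
Put $\xi=\ee(z)$ and $[a]=(\xi^{a/2}-\xi^{-a/2})/(\xi^{1/2}-\xi^{-1/2})$. The
weak Jacobi form
\[
\vartheta_5/\vartheta_1=\sum c(n,r)q^n\xi^r
=([5]-q[15])(1+q[3]+q^2[3]^2)+O(q^3)
\]
has weight $0$ and index $12$, and $c(0,0)=1$. Its nonzero coefficients with
$r^2>48n$ and $|r|\le12$ are $c(0,\pm1)=c(0,\pm2)=1$ and $c(1,\pm7)=-1$. By
\cite[Theorem~2.1]{GN} (restated in \cite[\S3]{GPY}), the product
\[
P_0=\ee\big(\tfrac5{12}\tau_1+3\tau_2+5\tau_3\big)
\prod\big(1-\ee(n\tau_1+r\tau_2+12m\tau_3)\big)^{2c(nm,r)}
\]
converges for large $\Im Z$ and defines a meromorphic form of weight~$1$. The
product is over $n,m\ge0$, with $r<0$ if $n=m=0$. The multiplicity of $P_0$
on the Humbert surface with primitive coefficients $(n,r,m)$ is
$2\sum_{j\ge1}c(j^2nm,jr)$, so its divisor is
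\[
2\cH(4,2)+4\cH(1,1)-2\cH(1,7).
\]

Put $P=P_0\Delta_1^2$. The standard coordinates for $\Lambda'$ are
$(\tau_1',\tau_2',\tau_3')=(\tau_1,2\tau_2,4\tau_3)$. The equation
$\tau_1+7\tau_2+12\tau_3=0$ becomes $2\tau_1'+7\tau_2'+6\tau_3'=0$, which has
discriminant~$1$. So $\Delta_1$ vanishes on $\cH(1,7)$, and $P$ is
holomorphic. By \eqref{primed} every element of $\Gb$ is $1$ mod~$2$ on
$\Lambda'$. An involution therefore splits $\Lambda'$, and $\Delta_1$
vanishes on every mirror. This proves the claims about the zeros of~$P$.

If $B$ is cyclic with $d=3$, then $b_{11}b_{22}=b_{12}^2+3\equiv4$ mod~$8$.
So $B|_X$ and $\frac1{12}B|_Y$ are both odd, and both are equivalent to
$x^2+3y^2$. This gives $\bar c\ge2$. It also shows that $X\cong\ZZ[\sqrt{-3}]$
with $Y=(3\pm\sqrt{-3})X$, so the triple $(X,Y,B)$ is unique. We may thus
assume that $B=\sm{12}{-3}{-3}1$.

Every factor of $P_0$ has $r^2\le48nm+4$, and hence $12n-3r+12m>0$. So the
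order of $P_0$ is that of its leading exponential, namely $5-9+5=1$. Finally
$\ord_B\Delta_1\ge1$ by~\eqref{ord}, since $\det B=12$ in the primed
coordinates.
\end{proof}

\section{Curves of low genus}

\begin{proposition}\label{low}
If $t\le11$ or $t\in\{13,14,17\}$, then $\Ab$ contains a curve of geometric
genus at most~$1$.
\end{proposition}
\begin{proof}
By \eqref{cover} it is enough to treat $t=14$ and the values in the following
table. Here $\omega=\sqrt{-d}$, and $\alpha$ is a primitive element of norm
$t$ in $O=\ZZ[\omega]$.
\[
\begin{array}{c|ccccccc}
t&6&8&9&10&11&13&17\\ \hline
d&2&4&2&1&2&1&1\\
\alpha&2+\omega&2+\omega&1+2\omega&3+\omega&3+\omega&3+2\omega&4+\omega\\
\text{genus of }C&0&1&2&0&6&2&5
\end{array}
\]
Take $V=\QQ(\omega)^2$ with the form
$\operatorname{Re}(x_1\bar y_2-x_2\bar y_1)$, and
\[
\Lambda=\omega^{-1}O\oplus\alpha O,\qquad
\Lambda^\vee=(\bar\alpha\omega)^{-1}O\oplus O,\qquad
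t\Lambda^\vee=\alpha\omega^{-1}O\oplus tO .
\]
This lattice has type $(1,t)$. The action of $\SL(2,\RR)$ on $V_\RR$ gives a
holomorphic embedding $\HH\subset\HH_2$, and \eqref{group} shows that
$\Gamma_1(t)\cap\Gamma_0(td)\subset\Gn$. So the modular curve $C$ of this
group maps nontrivially to $\As$.

For $t=6$ the curve $C$ is $X_0(12)$. For $t=8$ it is a double cover of
$X_0(32)$, unramified because the parabolic elements of $\Gamma_0(32)$ have
diagonal entries $\pm1$ mod~$8$. In the other cases it is $X_1(td)$. This
gives the genera in the table, and settles $t=6$, $8$ and $10$.

For $t=9,11,13,17$ choose $a\in d\ZZ$ with $a\equiv\omega$ mod~$\alpha$, and
put
\[
w=\begin{pmatrix}a&-1\\ a^2+d&-a\end{pmatrix}.
\]
Then $td\mid a^2+d$ and $a\equiv-\omega$ mod~$\bar\alpha$. It follows that
$\omega^{-1}w$ is symplectic and satisfies \eqref{group} with the lower sign.
On $\HH$ it acts as $w$, which has a fixed point. So the map from $C$ factors
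through the quotient by the involution~$w$.

For $t=9$ and $13$ this quotient has genus at most~$1$. For $t=17$, $w$ is the
diamond operator $\langle4\rangle$. It generates all the inertia of
$X_1(17)\to X_0(17)$, so the quotient is unramified over $X_0(17)$ and has
genus~$1$. For $t=11$, $w$ commutes with the group of the unramified cover
$X_1(22)\to X_0(22)$ of degree~$5$. Its number of fixed points is thus a
positive multiple of~$5$. That number is also $14-4g$, where $g$ is the genus
of the quotient, so $g=1$.

Now let $t=14$. The elements
\[
\big(\sm000{-1},1\big),\qquad\big(\sm100{-4},7\big),\qquad
\big(\sm111{-3},7\big)
\]
of $\VV$ are orthogonal, with $\mathbf q=1,-7,-7$. Let $T$ be the lattice with
this basis. The negative planes in $T_\RR$ form a disc $\DD\subset\HH_2$,
whose image in $\Ab$ is an algebraic curve. We identify $\DD$ with one sheet
of $\mathbf q=1$ in $T_\RR$. If $y=(S,x)\in T$ has $\mathbf q(y)=1$, then
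$x\equiv\pm1$ mod~$14$. So $y$ or $-y$ lies in $\Gb$, and it acts on $\DD$ as
the half-turn about~$y$.

Consider the triangle with vertices $(1,0,0)$, $(8,3,0)$ and $(6,2,1)$. The
hyperbolic cosines of its sides are $8$, $6$, $6$. The cosines of its angles
are therefore $4/5$, $2/\sqrt5$, $2/\sqrt5$, and the angles add up to
$\pi/2$. By Poincar\'e's polygon theorem, the half-turns about the midpoints
of the sides generate a Fuchsian group $\Pi$ of signature $(0;2,2,2,4)$.

The midpoints are multiples of $(3,1,0)$, $(7,2,1)$ and $(14,5,1)$, which have
$\mathbf q=2,14,14$. The last two pair with $T$ into $7\ZZ$, so $\Pi$
preserves~$T$. Hence the group $\Pi_0$ generated by the half-turns about all
$\Pi$-translates of the vertices is induced by elements of $\Gb$. It is the
kernel of the map from $\Pi$ to the Euclidean group of signature
$(0;2,2,2,2)$, so $\Pi_0\backslash\DD\cong\CC$. The image of $\DD$ thus
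contains an entire curve, and has genus at most~$1$.
\end{proof}

\section{Final calculation}

\begin{theorem}\label{main}
If $t\in\{12,15,16\}$ or $t\ge18$, then $\As$ is Kobayashi hyperbolic and all
its subvarieties are of general type. For every other $t$, the space $\Ab$
contains a curve of geometric genus at most~$1$. For $t=14$ and $t=17$, all
entire curves in $\As$ and all subvarieties not of general type lie in
$\{F_t=0\}$.
\end{theorem}
\begin{proof}
The second statement is Proposition~\ref{low}. For the others it is enough to
prove that $\As$ is of general type and has no entire curves, or none outside
$\{F_t=0\}$. Indeed, a curve or surface not of general type has a Zariski
dense union of entire curves. For surfaces this follows from the
Enriques--Kodaira classification, with the theorem of Bogomolov and Mumford
\cite[Appendix]{MM} in the K3 case. Kobayashi hyperbolicity follows from
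Brody's theorem~\cite{Kob}.

By \eqref{cover}, the cases $t=32$ and $t=36$ follow from $t=16$ and $t=18$.
By Proposition~\ref{boundary} there is no entire curve in the boundary. So let
$f$ be as in Section~\ref{degen}, with $F_t\circ Z\not\equiv0$ if $t=14$
or~$17$. We must produce a test function as in Proposition~\ref{criterion}.

Unless otherwise stated, $W$ is taken with $\eps=\frac12\sqrt{7t}$. Putting
$\sigma=\sqrt{t/7}$, its margins \eqref{margins} become
\[
\frac t4-\frac{31}{12}\sigma,\qquad \bar c-\frac54\sigma,\qquad
\bar c-\frac23\sigma .
\]
The first is positive for $t\ge16$. By Lemma~\ref{moment}, the second is
positive for $t\ge15$ at ends that are not square, and for $t\ge33$ at square
ends. The third is positive for $t\ge37$, and for $t\ge17$ if $t$ is not a
square. The sums of two squares from $17$ to $32$ are $17$, $18$, $20$, $25$,
$26$, $29$ and $32$. So $W$ alone suffices for all $t\ge17$ other than these
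and $36$. We go through the remaining values.

\medskip\noindent\emph{The cases $t=14$ and $t=17$.} For $t=14$ take
$\phi_{F_{14}}$ and apply Lemma~\ref{F}. For $t=17$, the margin of $W$ is at
least $-0.54$ at square ends and positive elsewhere. So $W\phi_{F_{17}}$
works.

\medskip\noindent\emph{The case $t=15$.} Take $W$ with $\eps=21/4$. There are
no square ends, and $b+b'\ge8$ at unipotent ends of rank~$1$. The margins
\eqref{margins} are at least $\frac1{56}$, $\frac1{21}$ and
$\frac{225}{192}-\frac{20}{21}$, all of which are positive.

\medskip\noindent\emph{The case $t=18$.} If there is no square end, $W$
suffices. Otherwise take $\eps=6$, and the form $G$ for $t'=2$, $s=3$. At a
square end the images of $\Lambda'^\vee$ and $\Lambda'$ are $3X$ and $Y$, so
$B/9$ is square for $\Lambda'$. By Lemma~\ref{G}, $\phi_G$ has weight $(4,4)$
and order at least $9$ at square ends.

At any other unipotent end of rank~$2$, the image $Y+3X$ of $\Lambda'^\vee$
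has index at least $3$ in $X$. So the order is at least $3\sqrt d>4$
by~\eqref{ord}. At unipotent ends of rank~$1$ it is at least $9$ by
Lemma~\ref{width}. We obtain these lower bounds for the margins.
\[
\begin{array}{c|cccc}
&\text{branch}&\text{square}&\text{other unipotent}&\text{mixed}\\ \hline
W&1/2&-1/2&1/8&11/16\\
\phi_G&-4&5&0&-4
\end{array}
\]
Thus $W\phi_G^{1/9}$ works.

\medskip\noindent\emph{The cases $t=20,26,29$.} Again we may assume that there
is a square end. Take $G$ for $t'=5,26,29$ respectively, and give $\phi_G$
weight $(6,4)$. By Lemma~\ref{G} its order at square ends is at least
$8,7,8$; for $t=20$ we apply the lemma to $B/4$. For $t=20$, moreover, $G$
vanishes on all mirrors, and $d\ne2,3$ because $-d$ is a square mod~$5$. In
all three cases $b+b'\ge6$. Lower bounds for the margins of $W$ and $\phi_G$,
in that order, are as follows.
\[
\begin{array}{c|rr|rr|rr|rr}
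t&\multicolumn{2}{c|}{\text{branch}}&\multicolumn{2}{c|}{\text{square}}
&\multicolumn{2}{c|}{\text{other rank }2}&\multicolumn{2}{c}{\text{rank }1}\\
\hline
20&0.63&-4&-0.447&3&1.22&-5&0.95&-3\\
26&1.52&-5&-0.243&2&0.84&-5&1.96&-3\\
29&1.99&-5&-0.128&3&1.08&-5&2.26&-3
\end{array}
\]
Thus $W\phi_G^{0.15}$ works.

\medskip\noindent\emph{The case $t=25$.} We use $G$ for $t'=25$, which
vanishes on all mirrors, and $\Delta_5$ for $s=5$. Give them weights $(6,4)$
and $(7,5)$. At a unipotent end of rank~$2$, the form $B$ is divisible by $5$
on $\Lambda'$, by~\eqref{primed}. If it is cyclic, then $d\ne2,3$. If not,
then $Y=5X$ and $B$ is divisible by $25$ on $\Lambda'$. From \eqref{ord},
\eqref{delta5} and Lemmas~\ref{width}, \ref{moment} and~\ref{G} we get the
following lower bounds.
\[
\begin{array}{l|rrr}
&W&\phi_G&\phi_{\Delta_5}\\ \hline
\text{branch}&1.367&-4&-6\\
\text{square and cyclic}&-0.279&2&-1\\
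\text{unipotent, rank 2, not cyclic}&-0.279&-5&19\\
\text{other rank 2}&1.804&-5&-6\\
\text{unipotent, rank 1}&-0.219&-3&9\\
\text{mixed, rank 1}&1.995&-3&-3.5
\end{array}
\]
If there is a cyclic square end, then $\phi_G$ is defined and
$W\phi_G^{0.19}\phi_{\Delta_5}^{0.09}$ works. If there is none, omit the
factor $\phi_G^{0.19}$.

\medskip\noindent\emph{The case $t=16$.} Take $s=4$. By \eqref{primed}, every
element of $\Gb$ is congruent to $1$ or $\zeta$ mod~$4$ on the unimodular
lattice $\Lambda'$. Let $\theta$ be the theta constant for $\Lambda'$ whose
characteristic has all entries $\frac12$. It has weight $\frac12$. Its divisor
is the orbit of the diagonal under the principal congruence subgroup of
level~$2$, and this contains every mirror.

On that divisor $A'$ contains an elliptic curve of degree~$1$ whose lattice is
congruent to $\Lambda_1$ mod~$2$. Twice this lattice lies in $\Lambda$, so $A$
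contains an elliptic curve of degree at most~$4$. By
Proposition~\ref{noelliptic}, $\theta\circ Z\not\equiv0$. We use
$\phi_{\Delta_5}\phi_\theta^{11}$, of weight $(12.5,10.5)$. Its order must
exceed $6.25$ at ends of rank~$1$ and $11.5$ at the others. At branch ends it
is at least $12$, and at unipotent ends of rank~$1$ it is at least~$8$.

The quadratic form $\chi$ on $\Lambda'/2\Lambda'$ attached to $\theta$ counts,
mod~$2$, the nonzero components of a vector in the two summands. In an
integral frame, $\theta$ is a sum of constant multiples of
$\ee(\frac12Z[x])$ over a coset of $\ZZ^2$ in $\frac12\ZZ^2$. The coset is
trivial exactly when $\chi$ vanishes on $\{p=0\}$.

At a unipotent end of rank~$2$, \eqref{primed} shows that $B$ is divisible by
$4$ on $\Lambda'$ and by $16$ on each summand. In particular $B[x]\in8\ZZ$ on
$\Lambda'$. If $\chi$ vanishes on $\Lambda'\cap\ker B$, then $\Lambda_1$ has
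image of odd index in $\Lambda'/(\Lambda'\cap\ker B)$. So $B$ is divisible by
$16$, and the order is at least $16$ by~\eqref{delta5}. Otherwise
$\ord_B\theta\ge1$, and the order is at least $4+11=15$.

At a mixed end each nonzero $B_\pm$ has width $w\ge4$. The image of $N_\pm$ is
spanned by a primitive eigenvector of $\gamma$. This lies in one summand
mod~$2$, because $\gamma\equiv\zeta$ mod~$4$, and so $\chi$ is nonzero on it.
Hence each nonzero $B_\pm$ contributes at least $w/2+11w/8\ge7.5$ to the
order. This is enough in both ranks.

\medskip\noindent\emph{The case $t=12$.} Take $s=2$. Where $\Delta_1$
vanishes, $A$ contains an elliptic curve of degree at most~$4$. So neither
$\Delta_1\circ Z$ nor $P\circ Z$ vanishes identically, by
Proposition~\ref{noelliptic}. Call the branch ends and the cyclic unipotent
ends with $d=3$ \emph{critical}.

The margin of $W$ is at least $-0.39$ at branch ends and at least $0.36$ at
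the other critical ends. By Lemma~\ref{P}, the margin of $\phi_P$, with weight
$(3,3)$, is at least $1$ and $0$ respectively. So $W\phi_P^{1/2}$ has margin
at least $0.11$ at critical ends. Elsewhere its margin is bounded below.

Give $\phi_{\Delta_1}$ weight $(1,1)$. We saw in the proof of Lemma~\ref{P}
that its margin at critical ends is nonnegative. At a cyclic end of rank~$2$
we have $d\equiv-b_{12}^2$ mod~$12$, so $d=3$ or $d\ge8$. There $Y+2X$ has
index $2$ in $X$, and \eqref{ord} gives order at least $\sqrt{d/3}$. At a
unipotent end of rank~$2$ that is not cyclic, the index is $4$ and the order
is at least $\sqrt{4/3}$. At a unipotent end of rank~$1$ the order is at
least~$2$.

At a mixed end, the width of a nonzero $B_\pm$ is divisible by $3$, by
Lemmas~\ref{mixed} and~\ref{width}. It is also even, by \eqref{Npm}, since
$\gamma\equiv1$ mod~$2$ on $\Lambda'$. So each nonzero $B_\pm$ contributes at
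least $1$ to the order.

The margin of $\phi_{\Delta_1}$ is therefore at least $0.15$ at all ends that
are not critical. Hence $W\phi_P^{1/2}\phi_{\Delta_1}^{\,n}$ works for
large~$n$.
\end{proof}

\begin{corollary}
Let $t\in\{12,15,16\}$ or $t\ge18$, and let $k$ be the function field of a
complex curve of genus at most~$1$. A $(1,t)$-polarised abelian surface over
$k$ is isotrivial if all points of $K(H)$ and of $A[t]/K(H)$ are defined
over~$k$.
\end{corollary}
\begin{proof}
Such a surface defines a morphism from the curve to $\As$, which is constant
by Theorem~\ref{main}.
\end{proof}

\end{document}
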